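# Global sticky solutions of the multi-dimensional pressureless Euler system with smooth data: existence and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the pressureless Euler system in dimension $d\ge2$, with an integrable initial density and a $C^1$ initial velocity. We first prove that, if the velocity is in general position, there is a global solution which obeys the sticky particle rule exactly: trajectories that meet coincide from then on. General position is generic in $C^k$ for $1\le k\le\infty$, also among gradient fields, and it cannot be dropped. As soon as shell crossing occurs, the same datum has uncountably many sticky solutions, and the collisionless multi-stream flow is a limit of them. We then show that every $C^1$ velocity, generic or not, has a global entropy solution which is sticky at almost every time. Finally, we apply these results to damped two-species systems with quadratic interaction potentials. The proofs use a Baire category argument in a space of superpositions of finite collision trees with fixed initial datum.

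## 1. Introduction

Second order models for interacting populations lead to systems of the form
$$
\begin{cases}\partial_t\rho_j+\operatorname{div}(\rho_ju_j)=0,\\ \partial_t(\rho_ju_j)+\operatorname{div}(\rho_ju_j\otimes u_j)=-\sigma\rho_ju_j-\rho_j\,[\nabla K_j*\rho_j+\nabla H_j*\rho_{3-j}],\end{cases}\qquad j=1,2.\tag{1}
$$
Since there is no pressure, characteristics may cross in finite time. The usual continuation is the *sticky particle rule*: particles of one species which meet merge and conserve their momentum. Di Francesco, Fagioli and Iorio [13] studied existence and the large damping limit for (1) in one space dimension. The obstacle in higher dimensions is already present for one species without forces, that is, in Zel'dovich's model [19]
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=0,\qquad(\rho,u)|_{t=0}=(\bar\rho,\bar v).\tag{2}
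$$

For $d=1$, sticky solutions of (2) exist and are unique. See [4, 14, 15, 16, 17], and [3] for interaction forces. That theory depends on the ordering of the particles.

For $d\ge2$, Sever [18] introduced a notion of sticky solution and claimed global existence. Bressan and Nguyen [7] disproved the claim by constructing special data with no sticky solution, and they constructed other data with two. Bianchini and Daneri [1] proved that data which are generic in the weak topology of measures have a unique sticky solution, but for those data no collision ever happens.

For smooth data collisions are stable under perturbation. Bressan, Chen and Huang [5, 6] constructed local solutions with singular curves in the plane for analytic data; see [10] for three dimensions. The equations of these curves are not hyperbolic, and [5] points out that existence is unclear without analyticity. Global results for smooth data concern weaker notions. Measure-valued solutions were obtained in [9]. Weak solutions were obtained by convex integration in [8], with an energy inequality only for specially constructed data. Continuation past collisions is still described as open in [16].

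We prove the following in every dimension $d\ge2$.

1. For $C^1$ velocities in general position, (2) has a global sticky solution. If shell crossing occurs there are uncountably many, and they approximate the collisionless flow (Theorem 1).
2. General position is generic, in the sense of both measure and category (Theorem 2).
3. For every $C^1$ velocity, (2) has a global entropy solution which is sticky at almost every time (Theorem 3).

Corollary 1 transfers the existence results to (1) with quadratic potentials and gives the large damping limit. General potentials are not treated here.

We work inside the class of dissipative solutions of [1]. It is shown there that these are limits of finite sticky particle solutions with *different* initial data. Our task is to approximate while keeping the datum fixed. To do so, we let each particle that enters the multi-stream region absorb very small amounts of the other streams. This steers it, so that small balls of particles can be merged into point masses. In dimension $d\ge2$, point masses can be made to miss each other. The absorbed mass still violates the sticky rule, but it is small, and Baire's theorem removes the error. This last step follows the pattern of convex integration [11].

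Section 2 contains the definitions and the statements. Section 3 sets up the category argument, and Section 4 proves an approximation result used in both existence proofs. Theorems 1, 2 and 3 are proved in Sections 5, 6 and 7. Section 8 deals with two species.

## 2. Preliminaries and main results

### 2.1. Main assumptions

Throughout, $d\ge2$ and the datum satisfies the following condition.

**(D)** $G\subset\mathbb R^d$ is open, $\bar\rho$ is a probability density which is positive a.e. in $G$ and zero outside $G$, and $\bar v\in C^1(G;\mathbb R^d)\cap L^2(\bar\rho)$.

Every continuous probability density is allowed. Points of $G$ are called *labels*. We identify the line $t\mapsto y+tw$ with $L=(y,w)\in\mathbb R^{2d}$ and write $e_tL=y+tw$. The *free flow* $Z$ is described by
$$
L(a)=(a,\bar v(a)),\qquad Z_t(a)=a+t\bar v(a),\qquad J_t(a)=I+tD\bar v(a).
$$
A label $a$ is *regular at time $t$* if $J_t(a)$ is invertible. For each $a$ this fails at no more than $d$ times. A *partner* of $a$ at time $t>0$ is a label $b\ne a$ with $Z_t(b)=Z_t(a)$. It is a *regular partner* if $b$ is regular at time $t$. Set
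$$
\tau(a)=\inf\{t>0:\ a\text{ has a regular partner at time }t\}\in[0,\infty].
$$
By the implicit function theorem, a regular partner persists when $(t,a)$ is perturbed. Hence $\tau$ is upper semicontinuous, and $\tau(a)<t$ whenever $a$ has a regular partner at time $t$. We say that *shell crossing occurs* if $\tau\not\equiv\infty$. This is an open condition on $\bar v$.

**Definition 1.** The field $\bar v$ is *in general position* if almost every $a\in G$ has the following two properties.

- **(G1)** If $b$ is a partner of $a$ at time $t$, then $a$ or $b$ is regular at time $t$.
- **(G2)** For every $t>\tau(a)$, the vectors $L(b)-L(a)$ span $\mathbb R^{2d}$ as $b$ ranges over the regular partners of $a$ at times less than $t$.

For example, (G1) excludes exact focusing of an open set at one point, and (G2) excludes shell crossing with planar symmetry.

### 2.2. Lagrangian description

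Let $\Gamma=C([0,\infty);\mathbb R^d)$, with locally uniform convergence. Let $\mathbb E$ denote expectation on $(G,\bar\rho)$.

**Definition 2.** A *Lagrangian solution* is a Borel map $X:G\to\Gamma$ whose paths are almost all locally absolutely continuous, with
$$
X_0(a)=a,\qquad \dot X_t=\mathbb E[\bar v\mid X_t]\quad\text{for a.e. }t .
$$
Consider the implication
$$
X_t(a)=X_t(b)\quad\Longrightarrow\quad X_{t'}(a)=X_{t'}(b)\ \text{ for all }t'\ge t.\tag{3}
$$
The solution is *sticky* if (3) holds for all $t\ge0$ and all $a,b$ in one set of full measure. It is *sticky at almost every time* if, for a.e. $t$, (3) holds for all $a,b$ in a set of full measure depending on $t$.

The differential equation goes back to Dermoune [12]. Our sticky solutions are those of [1]. After reparametrising the labels and redefining $X$ on a null set, they are sticky weak solutions in the sense of [7, 18].

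**Lemma 1.** *Let $X$ be a Lagrangian solution which is sticky at almost every time. Put $\rho_t=(X_t)_\#\bar\rho$, and choose a Borel field $u$ with $u(t,X_t)=\mathbb E[\bar v\mid X_t]$ for a.e. $t$. Then*
$$
\int_0^\infty\!\!\int\psi(u)(\partial_t\varphi+u\cdot\nabla\varphi)\,d\rho_t\,dt+\int\psi(\bar v)\varphi(0,\cdot)\,d\bar\rho\ge0\tag{4}
$$
*for every convex Lipschitz $\psi$ and every $0\le\varphi\in C_c^1([0,\infty)\times\mathbb R^d)$. Outside a null set of times, the kinetic energy is non-increasing and at most its initial value.*

Affine $\psi$ give the weak form of (2). The inequalities (4) are Bouchut's entropy conditions [2], and we call $(\rho,u)$ an *entropy solution*. If $\bar v$ is bounded then so is $u$, and (4) includes the local energy inequality.

*Proof.* Let $\mathcal F_t$ be generated by $(X_r)_{r\ge t}$ and let $V_t=\mathbb E[\bar v\mid\mathcal F_t]$, so that $V_0=\bar v$. By (3) and Lusin's theorem, for a.e. $t$ the path after time $t$ is a.s. a Borel function of $X_t$. Thus $V_t=\dot X_t=u(t,X_t)$ for a.e. $t$.

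For $r<t$ we have $\|V_r-V_t\|_2^2=\|V_r\|_2^2-\|V_t\|_2^2$. So the energy is monotone, and $V$ is continuous in $L^2$ outside a countable set. Jensen's inequality gives
$$
\mathbb E[\varphi(t,X_t)\psi(V_t)]-\mathbb E[\varphi(r,X_r)\psi(V_r)]\le\int_r^t\mathbb E\big[(\partial_t\varphi+V_q\cdot\nabla\varphi)(q,X_q)\,\psi(V_r)\big]\,dq .
$$
Sum over a partition of $[0,\infty)$ and let its mesh tend to zero. ∎

### 2.3. Particle systems

A *shape* is a finite rooted tree in which every internal node $\nu$ has two children $\nu',\nu''$. Its leaves are numbered $1,\dots,n$, and $n=1$ is allowed. We write $\kappa\preceq\nu$ if $\kappa$ belongs to the subtree rooted at $\nu$.

A *collision tree* $T$ consists of a shape, labels $a_i\in G$, weights $m_i>0$ with sum $1$, and times $t_\nu$ which are zero at the leaves and increase strictly towards the root. Setting
$$
m_\nu=\sum_{i\preceq\nu}m_i,\qquad L_\nu=\frac1{m_\nu}\sum_{i\preceq\nu}m_iL(a_i),
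$$
we require
$$
e_{t_\nu}(L_{\nu'}-L_{\nu''})=0\quad\text{for every internal node }\nu.\tag{5}
$$
The path $\gamma_i\in\Gamma$ of leaf $i$ is $\gamma_i(t)=e_tL_\nu$, where $\nu\succeq i$ is the last node with $t_\nu\le t$. Thus $T$ describes $n$ particles which undergo the prescribed inelastic collisions and ignore any other encounter. For $i\ne j$, let $t_{ij}$ be the time of the first common ancestor of $i$ and $j$.

**Definition 3.** A collision tree is *regular* if the following hold at every internal node $\nu$.

- **(R1)** $L_{\nu'}\ne L_{\nu''}$.
- **(R2)** $\tau(a_i)<t_\nu$ for every leaf $i$ which is a child of $\nu$.
- **(R3)** Linearise the equations (5) of the subtree at $\nu$ with respect to its labels, at fixed weights and times. Then any solution $(\dot a_i)_{i\preceq\nu}$ which vanishes at one leaf vanishes identically.

These conditions are open, and (5) consists of $n-1$ vector equations. So the regular trees of a given shape form a $C^1$ manifold. For each $i$, the label $a_i$, the weights and the times are local coordinates on it. Let $\mathcal T$ be the disjoint union of these manifolds. Absolute continuity of a measure on $\mathcal T$ is understood in coordinates.

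**Lemma 2.** *Let $S$ be a finite absolutely continuous measure on the regular trees of one shape, and let $i\ne j$ be leaves.*

*(a) The conditional law of $a_j$ given $a_i$ has no atoms.*

*(b) For $S$-a.e. tree, $\gamma_i(t)=\gamma_j(t)$ for only finitely many $t<t_{ij}$.*

*(c) At any regular tree and for any leaf $i$, the map $a_1\mapsto\gamma_i(t)$, with weights and times fixed, has non-zero Jacobian for all but finitely many $t$.*

*Proof.* Let $i\preceq\nu'$ and $j\preceq\nu''$. Use $a_i$, the weights and the times as coordinates, and differentiate with respect to $t_\nu$. By (R3), the labels under $\nu'$ have zero derivative. By (5) at $\nu$ and (R1), $e_{t_\nu}\dot L_{\nu''}\ne0$. So the derivatives of the labels under $\nu''$ form a non-zero solution of the linearised equations of that subtree, and by (R3) none of them vanishes. In particular $\dot a_j\ne0$, which gives (a).

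Also $\dot L_\kappa\ne0$ for every $\kappa\prec\nu''$. Otherwise, keeping the derivatives under $\kappa$ and replacing the others by zero would contradict (R3) at $\nu''$. Hence almost surely every line under $\nu''$ differs from every line under $\nu'$. This gives (b).

For (c), note that $\det(e_t\,\partial_{a_1}L_\kappa)$ is a polynomial in $t$ for each node $\kappa$. We claim that it is non-zero at $t_\kappa$. This is clear for a leaf. For an internal node, a non-zero variation with $e_{t_\kappa}\dot L_\kappa=0$ also has $e_{t_\kappa}\dot L_{\kappa'}=0$. Replacing it by zero under $\kappa''$ contradicts (R3) at $\kappa$. ∎

### 2.4. Main results

**Theorem 1.** *Assume (D), and let $\bar v$ be in general position. Then (2) has a sticky solution on $[0,\infty)$. Moreover:*

*(a) There are sticky solutions $X^n$, all with datum $(\bar\rho,\bar v)$, such that $\int_0^t\mathbb E|\dot X^n_r-\bar v|^2\,dr\to0$ for every $t$.*

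*(b) If shell crossing occurs, there are uncountably many sticky solutions with pairwise different densities $(\rho_t)_{t\ge0}$.*

**Theorem 2.** *(a) For every $v\in C^1(G;\mathbb R^d)$ and Lebesgue-almost every polynomial $P$ of degree at most $4d+1$, the field $v+\nabla P$ is in general position.*

*(b) Let $\mathcal V$ be a Fréchet space which embeds continuously in $C^1(G;\mathbb R^d)$, with its compact-open topology, and which contains $\nabla C_c^\infty(G)$. Then the fields in general position are residual in $\mathcal V$.*

Part (b) applies to $C^k_b$ for $1\le k\le\infty$, and to its subspace of gradient fields.

**Remark 1.** General position cannot be omitted from Theorem 1. In the non-existence example of [7, Theorem 1], the density is positive exactly on a union of disjoint open balls, and the velocity is bounded and affine on each ball. That datum satisfies (D). It is nevertheless covered by the next result.

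**Theorem 3.** *Assume only (D). Then (2) has a Lagrangian solution on $[0,\infty)$ which is sticky at almost every time, and hence a global entropy solution. Statements (a) and (b) of Theorem 1 hold in this class.*

**Corollary 1.** *Let $K_j=\frac{k_j}2|x|^2$ and $H_j=\frac{h_j}2|x|^2$ with $k_j,h_j\in\mathbb R$, and let $\sigma\ge0$ satisfy $\sigma^2\ge4(k_j+h_j)$ for $j=1,2$. Let $\beta_j$ be the larger root of $\beta^2+\sigma\beta+k_j+h_j=0$. Suppose that the data $(\bar\rho_j,\bar v_j)$ satisfy (D) and that $\bar\rho_j$ has finite second moment.*

*Then (1) has a global weak solution in which each species is sticky at almost every time. Species $j$ can be taken sticky if $\bar v_j-\beta_j\,\mathrm{id}$ is in general position. As $\sigma\to\infty$ with fixed data, the densities $\rho_j(\sigma t)$ converge in the $2$-Wasserstein distance, locally uniformly in $t$, to the solution of*
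$$
\partial_t\rho_j=\operatorname{div}\big(\rho_j[\nabla K_j*\rho_j+\nabla H_j*\rho_{3-j}]\big),\qquad\rho_j(0)=\bar\rho_j.
$$

## 3. Relaxed solutions

For a finite measure $S$ on $\mathcal T$, define
$$
\eta_S=\int\sum_im_i\delta_{\gamma_i}\,dS,\qquad\mu_S=\int\sum_im_i\delta_{a_i}\,dS,\qquad\bar\mu_S=\int\sum_i\delta_{a_i}\,dS .
$$
We identify absolutely continuous measures on $\mathbb R^d$ with their densities. We call $S$ *admissible* if $\mu_S\le\bar\rho$, and *complete* if $\mu_S=\bar\rho$. An admissible $S$ is completed by adding one-leaf trees distributed according to $\bar\rho-\mu_S$.

Let $\mathcal X$ be the narrow closure of $\{\eta_S:S\text{ complete}\}$ in the probability measures on $\Gamma$. It is convex and completely metrisable, and it contains the law of the free flow. Closeness of finite measures on $\Gamma$ refers to the bounded Lipschitz distance.

**Lemma 3.** *Let $\eta\in\mathcal X$, and let $\mathcal F_t$ be generated by $\gamma|_{[t,\infty)}$. Under $\eta$, the point $\gamma(0)$ has law $\bar\rho$, almost every path is locally absolutely continuous, and*
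$$
\dot\gamma(t)=\mathbb E_\eta[\bar v(\gamma(0))\mid\mathcal F_t]\quad\text{for a.e. }t.
$$

*Proof.* In a tree, the velocity of a node is the weighted average of the initial velocities under it, and the node determines the later path. Hence, for $\eta=\eta_S$, for $r<t$, and for bounded continuous $\mathcal F_t$-measurable $F$,
$$
\int\big[\gamma(t)-\gamma(r)-(t-r)\bar v(\gamma(0))\big]F\,d\eta=0,\qquad\iint_r^t|\dot\gamma|^2\,dq\,d\eta\le(t-r)\,\mathbb E|\bar v|^2 .
$$
The inequality passes to narrow limits by lower semicontinuity. So does the identity, because its integrand is bounded in $L^2$ and continuous on the open set $\{\gamma(0)\in G\}$, which has full measure.

Thus $t\mapsto\gamma(t)-\gamma(0)$ is Lipschitz in $L^2(\eta)$, and so it is differentiable at a.e. $t$. Right difference quotients show that $\dot\gamma(t)$ is $\mathcal F_t$-measurable. Left difference quotients and the identity then give the formula. ∎

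Let $k\ge1$ be an integer. Two paths *$k$-cross at time* $t\in[0,k]$ if
$$
\gamma(t)=\gamma'(t)\quad\text{and}\quad\max_{[t,k]}|\gamma-\gamma'|\ge1/k .
$$
We define two subsets of $\mathcal X$.

- $\eta\in U_k$ if there is a compact $A\subset\Gamma$ with $\eta(A)>1-2^{-k}$ in which no two paths $k$-cross.
- $\eta\in U_k'$ if there is a compact $A\subset[0,k]\times\Gamma$ whose complement has $(\delta_0+dt)\otimes\eta$-measure less than $2^{-k}$, such that $\gamma,\gamma'$ do not $k$-cross at time $t$ whenever $(t,\gamma),(t,\gamma')\in A$.

By inner regularity, it is enough to find a measurable set $A$ in either case.

**Lemma 4.** *If every $U_k$ is dense in $\mathcal X$, the conclusions of Theorem 1 hold. If every $U'_k$ is dense, those of Theorem 3 hold.*

*Proof.* The $k$-crossing pairs form a closed set. So a compact set $A$ as above has an open neighbourhood with the same non-crossing property. It follows that $U_k$ and $U'_k$ are open. By Baire's theorem the relevant intersection $\mathcal G$ is a dense $G_\delta$.

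Let $\eta\in\bigcap U_k$, with corresponding sets $A_k$. By the Borel–Cantelli lemma, $\liminf A_k$ has full measure. Two paths in this set which meet coincide afterwards. For $\eta\in\bigcap U_k'$, the same argument and Fubini's theorem give this property on a set of full measure depending on $t$, for $t=0$ and for a.e. $t>0$.

In both cases $\mathcal F_t$ is generated by $\gamma(t)$ up to null sets, for $t=0$ and for a.e. $t$. The case $t=0$ gives $\eta=X_\#\bar\rho$ for a Borel map $X$ with $X_0=\mathrm{id}$. By Lemma 3, $X$ is a Lagrangian solution of the required kind.

For (a), take $\eta_n\in\mathcal G$ converging to the law of the free flow. Then $X^n\to Z$ in probability. In $L^2((0,t)\times G,\,dr\otimes\bar\rho)$ the norm of $\dot X^n$ is at most that of $\bar v$. Therefore $\dot X^n\to\bar v$ weakly, and then strongly.

For (b), choose $a$ with $\tau(a)<\infty$, and a time $t_0$ at which $a$ is regular and has a regular partner $b$. The two-leaf tree which merges $a$ and $b$ at $t_0$ with equal weights is regular. Near it, a small multiple of $\min\{\bar\rho(a_1),\bar\rho(a_2)\}$ is the density of a non-zero admissible measure. By strict convexity of $|x|^2$, its completion and the free flow have different densities at time $t_0+1$.

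So some functional $\eta\mapsto\int\varphi(\gamma(t_0+1))\,d\eta$ with $\varphi\in C_b(\mathbb R^d)$ is not constant on $\mathcal X$. Since it is affine and continuous and $\mathcal X$ is convex, its level sets are nowhere dense. Countably many of them cannot cover $\mathcal G$. ∎

Our constructions will perturb the initial density. The next lemma restores it. For $R$ with $\bar\mu_R\in L^1$, put
$$
\ell(R)=\int\Big(1-\frac{\bar\rho}{\mu_R}\Big)_+d\bar\mu_R .
$$

**Lemma 5.** *(a) (Pruning.) There is an admissible $R'\le R$ such that $R-R'$ has mass at most $\ell(R)$.*

*(b) Fix an admissible $S$, a compact $K\subset G$ and a constant $C$. Among measures with $\bar\mu_R\le C\mathbf 1_K$, we have $\ell(R)\to0$ as $\|\mu_R-\mu_S\|_{L^1}\to0$.*

*(c) If $\eta_{R_n}\to\eta_S$ and $\bar\mu_{R_n}\le C\mathbf 1_K$, then for every $n_0$ there are finite convex combinations $R$ of $\{R_n\}_{n\ge n_0}$ with $\|\mu_R-\mu_S\|_{L^1}$ arbitrarily small.*

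*Proof.* (a) Let $g=\min\{1,\bar\rho/\mu_R\}$ and $R'=(\min_ig(a_i))R$. Then $\mu_{R'}\le g\mu_R\le\bar\rho$, and $1-\min_ig(a_i)\le\sum_i(1-g(a_i))$.

(b) We have $\ell(R)\le C\int_K\min\{1,|\mu_R-\mu_S|/\bar\rho\}\,dx$, and $\bar\rho>0$ a.e. on $K$.

(c) The densities $\mu_{R_n}$ converge to $\mu_S$ weakly in $L^2(K)$. Apply Mazur's lemma. ∎

## 4. Approximation by sorted measures

Fix $k$. Under a general measure $S$, particles with the same label may have very different paths. We first remove this defect.

We call $S$ *sorted* if it is admissible, absolutely continuous and compactly supported, $\bar\mu_S$ is bounded, and there is $r>0$ such that
$$
|a_i-a_j'|<r\quad\Longrightarrow\quad\max_{[0,k]}|\gamma_i-\gamma_j'|\le\frac1{2k}\tag{6}
$$
for all leaves $i$ of $T$ and $j$ of $T'$, with $T,T'\in\operatorname{supp}S$. Restrictions of a sorted measure are sorted.

**Proposition 1.** *Every $\eta\in\mathcal X$ is a narrow limit of measures $\eta_S$ with $S$ sorted.*

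*Proof.* **Step 1: smoothing.** It suffices to approximate $\eta_{S_0}$ for a complete $S_0$. Discarding a small mass, we restrict $S_0$ to a compact set of trees whose labels lie in a set $\{\bar\rho\le M\}$. The weights are then bounded below, so $\bar\mu_{S_0}$ is bounded.

Split $S_0$ into finitely many measures, each compactly supported in a chart. Convolve each of them, in coordinates, with the uniform law on a ball of radius $\delta$, and call the sum $S_\delta$. Then $\eta_{S_\delta}\to\eta_{S_0}$ as $\delta\to0$.

Each map $T\mapsto a_i$ is a submersion. So, given the original tree, the perturbed label has density at most $C\delta^{-d}\mathbf 1_{B(a_i,C\delta)}$. Hence $\bar\mu_{S_\delta}\le C\mathbf 1_K$ for a compact $K\subset G$, uniformly in $\delta$. By Lemma 5, it remains to approximate a measure $S$ which has all the properties of a sorted measure except (6). Let $m_*>0$ be a lower bound for its weights.

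**Step 2: random colouring.** Fix $\varepsilon>0$. Partition $\operatorname{supp}S$ into finitely many Borel sets $P_p$, each of one shape. Take them so small that corresponding paths of two trees in $P_p$ are $\varepsilon$-close in $\Gamma$, and $1/(2k)$-close on $[0,k]$.

A *colour* is a pair $\alpha=(p,i)$, where $i$ is a leaf of the shape of $P_p$. Let $f_\alpha$ be the density of $(a_i)_\#(m_iS|_{P_p})$. Since $\sum f_\alpha\le\bar\rho$, approximation in $L^1(\bar\rho)$ gives continuous functions $\theta_\alpha>0$ on $\mathbb R^d$ with
$$
\sum_\alpha\theta_\alpha=1,\qquad\sum_\alpha\|(f_\alpha-\theta_\alpha\bar\rho)_+\|_{L^1}<\varepsilon m_* .
$$
Take a grid of cubes of side $h$, and let $\theta^h_\alpha(a)$ be the value of $\theta_\alpha$ at the centre of the cube containing $a$. Colour the cubes independently with probabilities $\theta^h_\alpha$. Define
$$
Y_\alpha(a)=\frac{\mathbf 1\{\text{the cube of }a\text{ has colour }\alpha\}}{\theta^h_\alpha(a)},\qquad S^h=\sum_p\Big(\prod_iY_{(p,i)}(a_i)\Big)S|_{P_p}.
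$$
The $Y_\alpha$ have mean one, and they are bounded on compact sets uniformly for $h\le1$. We have
$$
\mu_{S^h}=\sum_\alpha f_\alpha Y_\alpha W_\alpha ,
$$
where $W_{(p,i)}(a)$ is the average of $\prod_{j\ne i}Y_{(p,j)}(a_j)$ under the conditional law of $m_iS|_{P_p}$ given $a_i=a$.

Draw two independent trees from this conditional law. By Lemma 2(a), their labels other than the $i$-th are almost surely all distinct. For small $h$ they lie in distinct cubes. By dominated convergence, the first two moments of $W_\alpha(a)$ over the colouring tend to $1$, for $f_\alpha$-a.e. $a$. Hence $\int f_\alpha|W_\alpha-1|\to0$ in mean as $h\to0$. The same computation without conditioning shows that $S^h(P_p)\to S(P_p)$ in probability.

Since $\sum\theta_\alpha^hY_\alpha=1$,
$$
(\mu_{S^h}-\bar\rho)_+\le\sum_\alpha Y_\alpha(f_\alpha-\theta^h_\alpha\bar\rho)_++\sum_\alpha Y_\alpha f_\alpha|W_\alpha-1| .
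$$
For small $h$, the integral of the right side has mean less than $\varepsilon m_*$. Also $\bar\mu_{S^h}\le\mu_{S^h}/m_*$. So there is a colouring with
$$
\ell(S^h)\le2\varepsilon,\qquad\sum_p|S^h(P_p)-S(P_p)|\le\varepsilon .
$$
For this colouring, $\eta_{S^h}$ is within $O(\varepsilon)$ of $\eta_S$.

Prune $S^h$. Then, losing mass at most $\varepsilon$, restrict it to a compact set of trees on which the product of the $Y$'s is positive and no label lies on a face of the grid. On this set the labels stay at distance at least some $r>0$ from the faces. Two labels at distance less than $r$ lie in the same cube, so their leaves have the same colour. This gives (6). ∎

## 5. Sticky solutions for data in general position

By Lemma 4, Theorem 1 follows from the next result.

**Proposition 2.** *If $\bar v$ is in general position, then $U_k$ is dense in $\mathcal X$.*

*Proof.* By Proposition 1 we may start from a sorted $S$, of mass close to one, with $\eta_S$ close to a given element of $\mathcal X$. Let $r$ be as in (6).

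**Step 1: separation at early times.** Discarding a small mass, we may assume by Lusin's theorem that all labels lie in a compact set $K$ on which (G1) and (G2) hold and $\tau:K\to[0,\infty]$ is continuous. There are $h,c_0>0$ such that, for $a,b\in K$ and $t\in[0,k]$,
$$
|a-b|\ge r,\quad t\le\min\{\tau(a),\tau(b)\}+h\quad\Longrightarrow\quad|Z_t(a)-Z_t(b)|\ge c_0 .\tag{7}
$$
Otherwise compactness gives partners $a,b\in K$ at a time $t\le\min\{\tau(a),\tau(b)\}$. By (G1) one of them is regular at time $t$, so the other has $\tau<t$. This is a contradiction.

Write $S=S_\infty+S_1$, where $S_\infty$ is the restriction to one-leaf trees with $\tau(a_1)=\infty$. We leave $S_\infty$ unchanged. By (R2), after discarding a small mass, every label of every tree in $\operatorname{supp}S_1$ has finite $\tau$.

**Step 2: steering by absorption.** Fix $T^\circ\in\operatorname{supp}S_1$ and a leaf $i$, with label $a^\circ$. By (G2) we can choose times
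$$
s_1<\dots<s_{2d}<s'<s''<\tau(a^\circ)+h
$$
and regular partners $b_l^\circ$ of $a^\circ$ at the times $s_l$, such that the vectors $L(b_l^\circ)-L(a^\circ)$ form a basis of $\mathbb R^{2d}$. Here we have perturbed the times to make them distinct, and we arrange in the same way that $a^\circ$ is regular at all of them. By (R2) we can take $s''$ smaller than the time of the parent of $i$, if there is one.

For $(a,c)$ near $(a^\circ,0)$ in $\mathbb R^d\times\mathbb R^{2d}$, define
$$
L^0=L(a),\qquad b_l=Z_{s_l}^{-1}(e_{s_l}L^{l-1}),\qquad L^l=(1-c_l)L^{l-1}+c_lL(b_l),\qquad\Phi_i(a,c)=L^{2d},\tag{8}
$$
using the local inverse of $Z_{s_l}$ near $b_l^\circ$. If all $c_l>0$, this is a collision tree in which the *main leaf* $a$ absorbs the *auxiliary leaves* $b_1,\dots,b_{2d}$ in turn. We call it a *comb*.

The map $\Phi_i$ is $C^1$, and
$$
\Phi_i(a,0)=L(a),\qquad\partial_{c_l}\Phi_i(a^\circ,0)=L(b^\circ_l)-L(a^\circ).
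$$
Hence $(a,c)\mapsto(a,\Phi_i(a,c))$ is a local diffeomorphism. So is $a\mapsto b_l(a,c)$, whose derivative at $(a^\circ,0)$ is $J_{s_l}(b_l^\circ)^{-1}J_{s_l}(a^\circ)$.

Now enlarge the shape of $T^\circ$. Replace each leaf $i$ by four combs of weight $m_i/4$, which merge in pairs at time $s'$ and all together at time $s''$. Consider a collision tree of this shape whose main labels, weights $m_i$ and original times are close to those of $T^\circ$, and whose parameters $c$ are positive and small. We claim that it is regular, provided (R1) holds at the times $s'$ and $s''$.

It suffices to examine the limit configuration, in which $c=0$ and the four main labels equal $a^\circ$. The equations and their derivatives extend continuously to this configuration. Condition (R1) holds at all the other nodes. Condition (R2) holds because $a^\circ$ and $b_l^\circ$ are regular partners of each other at time $s_l$. The linearised equations of a comb are
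$$
J_{s_l}(a^\circ)\dot a=J_{s_l}(b_l^\circ)\dot b_l .
$$
Those at $s'$ and $s''$ say that the variations of the merging main labels coincide. The remaining ones are those of $T^\circ$. This proves (R3), and hence the claim.

By compactness, $S_1$ is a finite sum of measures, called *parts*, each supported in a small neighbourhood of some $T^\circ$. We take these neighbourhoods so small that the preceding statements apply, and that $s''<\tau(a_i)+h$ on the support of the part. Constants below may depend on the parts, but not on the small parameter $\delta$.

**Step 3: merging into point masses.** Let $T$ belong to the support of a part, and write $\mathbf 1=(1,\dots,1)\in\mathbb R^{2d}$. By (R3) and the implicit function theorem, there are labels $a_i^\delta=a_i+O(\delta)$, continuous in $T$, such that the lines $\Phi_i(a^\delta_i,\delta\mathbf 1)$ satisfy (5) in place of the lines $L(a_i)$, with the weights and times of $T$.

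The equations (5) are linear in the lines of the leaves. Let $\mathcal W_T\subset(\mathbb R^{2d})^n$ be their solution space. Add to $(\Phi_i(a_i^\delta,\delta\mathbf 1))_i$ a uniformly distributed vector in the ball of radius $\lambda\delta$ of $\mathcal W_T$, where $\lambda>0$ is fixed below. This gives lines $\hat L_i$ satisfying (5), and associated paths $\hat\gamma_i$. We call $\Sigma=(T,\delta,(\hat L_i)_i)$, together with the index of the part, a *skeleton*.

Given $\Sigma$, make the following independent uniform choices for each $i$: two vectors $\xi',\xi''\in B(0,\lambda\delta)\subset\mathbb R^d$, and four labels in $B(a_i^\delta,\lambda\delta)$. Assign the four labels to the four lines
$$
t\mapsto e_t\hat L_i\pm(t-s')\xi'\pm(t-s'')\xi''.\tag{9}
$$
For each label $a$ and its line $L$, solve $\Phi_i(a,c)=L$ for $c$. The solution satisfies $|c-\delta\mathbf 1|\le C\lambda\delta$. We fix $\lambda$ so that $c\in[\delta/2,2\delta]^{2d}$.

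The lines (9) merge in pairs at time $s'$. The two resulting lines merge at time $s''$ into $\hat L_i$. We have thus built a random enlarged tree, which is almost surely regular by Step 2. Let $Q_\Sigma$ be its law.

We call $(T,i)$ the *origin* of the four main leaves replacing $i$. Their paths equal $\hat\gamma_i$ from time $s''$ on, and they are within $O(\delta)$ of the path $\gamma_i$ of $T$ on bounded time intervals. The auxiliary leaves have total weight $O(\delta)$.

**Step 4: passing to finitely many skeletons.** Let $R_\delta$ be obtained by averaging $Q_\Sigma$ over the random vector in $\mathcal W_T$ and integrating over all parts. Then $\eta_{S_\infty+R_\delta}\to\eta_S$ as $\delta\to0$.

Since $s'\ne s''$, each line (9) is an invertible affine function of $(\xi',\xi'')$. So under $Q_\Sigma$ the parameters $(a,c)$ of each comb have a density bounded by
$$
C\delta^{-3d}\,\mathbf 1_{B((a_i,0),C\delta)}.\tag{10}
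$$
Consequently each label of the comb has density at most $C\delta^{-d}$, supported within $C\delta$ of $a_i$ or of some $b_l(a_i,0)$. These centres have bounded densities under each part. Hence $\bar\mu_{S_\infty+R_\delta}\le C\mathbf 1_{K'}$ for a compact $K'\subset G$.

By Lemma 5(b) and (c), there is a finite convex combination $R$ of measures $R_\delta$, with all $\delta$ as small as we wish, such that $\ell(S_\infty+R)$ is as small as we wish. Write $R=\int Q_\Sigma\,d\pi(\Sigma)$, and let $|\pi|$ be the mass of $\pi$. Draw independent skeletons $\Sigma_1,\Sigma_2,\dots$ with law $\pi/|\pi|$, and put
$$
R^N=\frac{|\pi|}N\sum_{q=1}^NQ_{\Sigma_q}.
$$
(If $S_1=0$, take $R^N=0$.) By the strong law of large numbers in $L^1$, almost surely $\mu_{R^N}\to\mu_R$ and $\bar\mu_{R^N}\to\bar\mu_R$ in $L^1$. Since $\bar\rho>0$ a.e. in $G$, it follows that $\ell(S_\infty+R^N)\to\ell(S_\infty+R)$. Also $\eta_{R^N}\to\eta_R$ almost surely.

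**Step 5: excluding crossings.** We repeatedly use that a locally Lipschitz curve in $\mathbb R^d$ has a null image, because $d\ge2$.

The space $\mathcal W_T$ contains the common translations of all the lines. By Fubini's theorem, the paths of a random skeleton almost surely never meet a prescribed locally Lipschitz path. In particular, paths of different sampled skeletons almost surely never meet.

Now take two leaves $i\preceq\nu'$ and $j\preceq\nu''$ of one skeleton. For $\zeta\in\mathbb R^d$, add $(t-t_\nu)\zeta/m_{\nu'}$ to all lines under $\nu'$, and subtract $(t-t_\nu)\zeta/m_{\nu''}$ from all lines under $\nu''$. This variation belongs to $\mathcal W_T$. For $t<t_\nu$ it changes $\hat\gamma_i(t)-\hat\gamma_j(t)$ by a non-zero constant times $(t-t_\nu)\zeta$. So these paths almost surely do not meet before $t_\nu$, and they coincide from $t_\nu$ on. We have shown that, almost surely:

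**(A)** Two sampled skeleton paths which meet coincide afterwards.

Call the path of a main leaf *young* before its time $s''$, and *old* from then on. Paths from $S_\infty$ are always young and are their own origin. Almost surely, the sample also has the following property.

**(B)** Under $S_\infty+R^N$, almost no path of a main leaf or of $S_\infty$ meets a sampled skeleton path while it is young.

Indeed, on $[0,s']$ the path of a main leaf is determined by the part, by $i$ and by $(a,c)$. By Fubini's theorem, almost surely it misses all sampled skeleton paths for Lebesgue-a.e. $(a,c)$, and (10) applies. The same argument covers $S_\infty$. On $(s',s'')$ the path is $e_t\hat L_i\pm(t-s'')\xi''$, which misses the sampled paths for a.e. $\xi''$.

Fix a sample satisfying (A), (B) and the limits in Step 4, and take $N$ large. Prune and complete $S_\infty+R^N$. This gives an element $\eta\in\mathcal X$ close to $\eta_S$. Let $A$ consist of the paths of main leaves and of $S_\infty$, without the null set in (B). All discarded, auxiliary and added masses can be made arbitrarily small, so we can arrange $\eta(A)>1-2^{-k}$.

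Suppose that two paths of $A$ meet at a time $t\le k$. By (B), they are both old or both young. If they are old, they coincide afterwards by (A). If they are young, with origins $(T,i)$ and $(T',j)$, then
$$
|Z_t(a_i)-Z_t(a'_j)|\le C\delta<c_0,\qquad t\le\min\{\tau(a_i),\tau(a_j')\}+h ,
$$
where $\delta$ is the largest value used. By (7), $|a_i-a'_j|<r$. By (6), the two paths stay within $1/(2k)+C\delta<1/k$ of each other on $[0,k]$. In neither case do they $k$-cross, so $\eta\in U_k$. ∎

## 6. General position is generic

*Proof of Theorem 2.* Call a label $a$ *exceptional* for a field $v$ if one of the following holds.

- **(E1)** Property (G1) fails at $a$.
- **(E2)** The label $a$ has regular partners $b_1,\dots,b_{2d}$ at distinct rational times $t_1,\dots,t_{2d}$, and the vectors $L(b_l)-L(a)$ are linearly dependent.

The times at which $a$ has a regular partner form an open set. Hence a label which is not exceptional satisfies (G1) and (G2).

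Let $(K_n)$ be a compact exhaustion of $G$, and enumerate the positive rationals. Let $B_n(v)$ be the set of labels which are exceptional under the following restrictions:

- all labels involved lie in $K_n$, and the partners are at distance at least $1/n$ from $a$;
- in (E1), the time lies in $[1/n,n]$;
- in (E2), the times are among the first $n$ rationals and $|\det J_{t_l}(b_l)|\ge1/n$.

The exceptional set is $\bigcup_nB_n(v)$. The set $\{(v,a):a\in B_n(v)\}$ is closed in $C^1(G;\mathbb R^d)\times K_n$, so the Lebesgue measure $|B_n(v)|$ is upper semicontinuous in $v$.

(a) By Fubini's theorem, it suffices to fix $a$ and to show that $a$ is exceptional for $v+\nabla P$ only for a null set of $P$.

For (E1), restrict $P$ to an affine space $\mathcal A$ on which its $2$-jet at $a$ is fixed. This fixes the finitely many times $t>0$ at which $a$ is not regular, and also the points $Z_t(a)$. For such a time, consider
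$$
M=\{(b,P)\in(G\setminus\{a\})\times\mathcal A:\ Z_t(b)=Z_t(a)\}.
$$
The variations $|x-a|^4\,\zeta\cdot(x-b)$ of $P$ show that $M$ is a $C^1$ manifold of dimension $\dim\mathcal A$. The critical points of the projection $M\to\mathcal A$ are exactly those where $b$ is not regular. By Sard's theorem for $C^1$ maps in equal dimensions, the critical values form a null set.

For (E2), fix the rational times. The tuples of regular partners lie on countably many local $C^1$ branches $P\mapsto(b_1,\dots,b_{2d})$. The $b_l$ are distinct, because two different lines meet at most once. The variations
$$
\zeta\cdot(x-b_l)\,|x-a|^2\prod_{j\ne l}|x-b_j|^2
$$
have degree at most $4d+1$ and show that each branch is a submersion. Moreover,
$$
L(b_l)-L(a)=\big(b_l-a,\,-(b_l-a)/t_l\big).
$$
The determinant of these vectors is a polynomial in $(b_l)$. It is non-zero when $b_{2j-1}-a$ and $b_{2j}-a$ both equal the $j$-th coordinate vector, for every $j$. Its zero set is therefore null, and so is the preimage of that set under each branch.

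(b) The set $\{v\in\mathcal V:|B_n(v)|=0\}$ is a $G_\delta$. It is dense by (a), using $v+\nabla(\chi P)$ with $P$ small and with $\chi\in C_c^\infty(G)$ equal to $1$ near $K_n$. Intersect over $n$. ∎

## 7. Entropy solutions for arbitrary $C^1$ velocities

Without (G2) we may be able to steer in one direction only. This is still enough to concentrate the mass near hypersurfaces. By Lemma 4, Theorem 3 follows from the next result.

**Proposition 3.** *Under (D), $U_k'$ is dense in $\mathcal X$.*

*Proof.* As in Section 5, start from a sorted $S=S_\infty+S_1$ whose labels lie in a compact set $K$ on which $\tau$ is continuous, and with $\tau$ finite at all labels in $\operatorname{supp}S_1$.

**Step 1: bad times.** Let $0<h<1/k$. Call $t\in(0,k]$ *bad* for $(T,i)$ if one of the following holds:

- $|t-\tau(a_i)|<h$;
- $|\det J_t(a_i)|<h$;
- $t<t_{ij}$ and $|\gamma_i(t)-\gamma_j(t)|<h$ for some $j\ne i$.

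By Lemma 2(b), the average measure of the bad times tends to zero with $h$. Fix $h$ so that it is much smaller than $2^{-k}$. By compactness and the definition of $\tau$, there is $c_0>0$ such that, for $a,b\in K$ and $t\in[0,k]$,
$$
|a-b|\ge r,\quad t\le\tau(a),\quad|\det J_t(b)|\ge h\quad\Longrightarrow\quad|Z_t(a)-Z_t(b)|\ge c_0.\tag{11}
$$

**Step 2: steering in one direction.** Fix $T^\circ\in\operatorname{supp}S_1$. For each leaf $i$, with label $a^\circ$, choose times $s<s'<\tau(a^\circ)+h$ before the time of its parent. We require that $a^\circ$ is regular at $s$ and $s'$, and has a regular partner $b^\circ$ at $s$.

Replace leaf $i$ by two combs of weight $m_i/2$ which merge at time $s'$. Each has a single absorption, at time $s$, defined as in (8). Their main labels are $a_i^\pm$, and their parameters $c^\pm\in\mathbb R$ are the same for all $i$.

Let $y$ denote the original weights and times, and let $z=(a_1^++a_1^-)/2$. The linearisation at $c^\pm=0$ is analysed exactly as in Step 2 of Proposition 2. It shows that the labels and lines of the enlarged tree are locally unique $C^1$ functions of $(z,y,c^+,c^-)$. For $c^\pm=0$ they reproduce the original tree with coordinates $(a_1,y)=(z,y)$. For every label $g$ of the enlarged tree, $\partial_zg$ is invertible.

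Put $D=\partial_{c^+}-\partial_{c^-}$. Exchanging $c^+$ and $c^-$ exchanges the two combs and leaves the lines of the original nodes unchanged. Here the node at time $s'$ stands for the original leaf $i$. Thus, at $c^\pm=0$,
$$
DL_\nu=0\ \text{ for all original nodes }\nu,\qquad Da_i^-=-Da_i^+.\tag{12}
$$
Differentiating the collision equation at time $s'$ gives, at $T^\circ$,
$$
J_{s'}(a^\circ)Da_i^+=-(s'-s)\big(\bar v(b^\circ)-\bar v(a^\circ)\big)\ne0 .
$$
Each auxiliary label is a local diffeomorphism of its main label. So $Dg\ne0$ for every label $g$. Choose a unit vector $\omega$ with
$$
\omega\cdot(\partial_zg)^{-1}Dg\ne0\quad\text{for every label }g.\tag{13}
$$
For small positive $c^+\ne c^-$ we have $a_i^+\ne a_i^-$, so the final lines of the two combs differ at time $s$. Hence (R1) holds at $s'$, and the enlarged tree is regular.

Split $S_1$ into finitely many parts $S^p$, $p\ge1$, near whose supports these statements hold. We require $\tau(a_i)<s<s'<\tau(a_i)+h$ on each part, and that corresponding paths in a part are $h/4$-close on $[0,k]$. Discarding a small mass, we may assume that each part has a bounded density in the coordinates $(z,y)$.

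**Step 3: concentration.** Fix a part, a large integer $n$ and a small $\delta>0$. Given a tree $(z,y)$, make three changes.

- Round $y$ to a grid of mesh $1/n$.
- Move $z$ in the direction $\omega$, compressing each slab $\{j\delta\le\omega\cdot z<(j+1)\delta\}$ affinely onto $\{j\delta\le\omega\cdot z<j\delta+\delta^2\}$.
- Form the enlarged tree with $c^\pm=\delta(2\pm\xi)$, where $\xi$ is uniform in $[-1,1]$.

Let $R_{n,\delta}$ be the resulting measure. Its labels have densities bounded independently of $n$ and $\delta$. To see this, fix $y$ and a label $g$, and let $z=\zeta(x,\xi)$ be the solution of $g=x$. The contribution to the density of $g$ at $x$ is at most
$$
C\delta^{-1}\big|\{\xi\in[-1,1]:\ \omega\cdot\zeta(x,\xi)\in\delta\mathbb Z+[0,\delta^2]\}\big| .
$$
By (13), $|\partial_\xi(\omega\cdot\zeta)|$ is comparable to $\delta$. So the set has measure $O(\delta)$, which proves the bound.

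By (12), the lines of the original nodes vary with $\xi$ only by $o(\delta)$, uniformly. Consider the positions at a time $t\le k$ of the leaves which have passed their time $s'$. For fixed $n$, they lie within $o(\delta)$ of $O(1/\delta)$ uniformly Lipschitz images of bounded pieces of hyperplanes. The subset of $[0,k]\times\mathbb R^d$ which they occupy therefore has measure $o(1)$ as $\delta\to0$.

Choose $\delta_n\to0$ so that this measure is at most $2^{-n}$, and apply Lemma 5(c) to $(R_{n,\delta_n})_{n\ge n_0}$. We obtain a measure $R_p$ and a Borel set $E_p\subset[0,k]\times\mathbb R^d$ with the following properties.

- $\bar\mu_{R_p}\le C\mathbf 1_{K'}$, with $C$ and the compact $K'\subset G$ independent of $n_0$, and $\|\mu_{R_p}-\mu_{S^p}\|_{L^1}$ is as small as we wish.
- $|E_p|\le2^{1-n_0}$, and $(t,\gamma(t))\in E_p$ for every main path and $s'\le t\le k$.
- For $n_0$ large, $\eta_{R_p}$ is close to $\eta_{S^p}$, the auxiliary mass is small, and main paths are within $\min\{h/4,c_0/3\}$ of the paths of their origins on $[0,k]$.

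**Step 4: excluding crossings.** Let $\Pi_p$ be the image of $dt\otimes\eta_{R_p}$ under $(t,\gamma)\mapsto(t,\gamma(t))$, for $t\le k$. Define $\Pi_0$ in the same way for the free flow. These measures are absolutely continuous by Lemma 2(c), since $z$ has an absolutely continuous law given the weights and times. So we can choose $(R_1,E_1),(R_2,E_2),\dots$ in this order, making $\sum_{p<q}\Pi_p(E_q)$ as small as we wish.

By Lemma 5(b), pruning and completing $S_\infty+\sum_pR_p$ changes it by a small mass. We obtain $\eta\in\mathcal X$ close to $\eta_S$.

Let $\gamma$ be a main path or a path of $S_\infty$, with origin $(T,i)$, and let $t\in[0,k]$ not be bad for $(T,i)$. Give $(t,\gamma)$ *rank* $0$ if $t\le\tau(a_i)$. In this case $\gamma$ is still on its free line, so for $t>0$ the positions of such pairs have a distribution dominated by $\Pi_0$. Otherwise $t\ge\tau(a_i)+h>s'$, and the rank is the index $p$ of the part. In that case $(t,\gamma(t))\in E_p$.

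For $t>0$, discard the pairs of rank $p$ whose position lies in some $E_q$ with $q>p$. Let $A$ be the set of remaining pairs. By our choices, its complement has measure less than $2^{-k}$.

Let $(t,\gamma),(t,\gamma')\in A$ satisfy $\gamma(t)=\gamma'(t)$, with origins $(T,i)$ and $(T',j)$. The two pairs have the same rank.

If the rank is $0$, then (11) gives $|a_i-a'_j|<r$. By (6), the paths stay within $1/(2k)+h/2<1/k$ of each other on $[0,k]$.

If the rank is positive, then $T$ and $T'$ belong to the same part. So the paths of $T$ satisfy $|\gamma_i(t)-\gamma_j(t)|\le3h/4$. Since $t$ is not bad, either $i=j$ or $t\ge t_{ij}$. Hence $\gamma$ and $\gamma'$ stay within $3h/4<1/k$ of each other on $[t,k]$.

Thus $\eta\in U_k'$. ∎

## 8. Two species and the large damping limit

*Proof of Corollary 1.* Let $x_1(t),x_2(t)$ solve
$$
\ddot x_j+\sigma\dot x_j+h_j(x_j-x_{3-j})=0,
$$
starting from the centres of mass and mean velocities of the data. Fix $j$, and write $\beta=\beta_j$, $\kappa=k_j+h_j$ and $w=\bar v_j-\beta\,\mathrm{id}$. Let $Y$ be a solution of (2) with datum $(\bar\rho_j,w)$, given by Theorem 3, or by Theorem 1 if $w$ is in general position. Set
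$$
\theta(t)=\int_0^te^{-(\sigma+2\beta)q}\,dq,\qquad X_t=x_j(t)+e^{\beta t}\big(Y_{\theta(t)}-\mathbb EY_{\theta(t)}\big).
$$
Then $X_0=\mathrm{id}$, $\mathbb EX_t=x_j(t)$, and $X$ inherits the stickiness of $Y$. Define
$$
P_t=\dot x_j+\beta(X_t-x_j)+e^{-(\sigma+\beta)t}(w-\mathbb Ew).
$$
We have $P_0=\bar v_j$ and $\dot X_t=\mathbb E[P_t\mid X_t]$. Since $\beta(\sigma+\beta)=-\kappa$,
$$
\mathbb E[\dot P_t\mid X_t]=-\sigma\dot X_t-k_j(X_t-x_j)-h_j(X_t-x_{3-j}).
$$
The right side is the acceleration in (1) for $\rho_j(t)=(X_t)_\#\bar\rho_j$. Differentiating $\mathbb E[\varphi(t,X_t)]$ and $\mathbb E[\varphi(t,X_t)P_t]$ gives the weak form of (1).

As $\sigma\to\infty$, we have $\sigma\beta\to-\kappa$ and $\theta\le(\sigma^2-4\kappa)^{-1/2}$. Also $\|Y_\theta-\mathrm{id}\|_2\le\theta\|w\|_2$. Solving the linear system for the centres shows that $x_j(\sigma t)$ converges locally uniformly to the solution of $\dot x^0_j=-h_j(x^0_j-x^0_{3-j})$ with $x_j^0(0)=x_j(0)$. Hence
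$$
X_{\sigma t}(a)\longrightarrow x_j^0(t)+e^{-\kappa t}\big(a-x_j(0)\big)\quad\text{in }L^2(\bar\rho_j),
$$
locally uniformly in $t$. The limit is the flow of the first order system. ∎

## References

[1] S. Bianchini, S. Daneri, *On the sticky particle solutions to the multi-dimensional pressureless Euler equations*, arXiv:2004.06557.

[2] F. Bouchut, *On zero pressure gas dynamics*, in Advances in Kinetic Theory and Computing, World Scientific, 1994.

[3] Y. Brenier, W. Gangbo, G. Savaré, M. Westdickenberg, *Sticky particle dynamics with interactions*, J. Math. Pures Appl. 99 (2013).

[4] Y. Brenier, E. Grenier, *Sticky particles and scalar conservation laws*, SIAM J. Numer. Anal. 35 (1998).

[5] A. Bressan, G. Chen, S. Huang, *Generic singularities for 2D pressureless flow*, arXiv:2307.11602.

[6] A. Bressan, G. Chen, S. Huang, *The initial stages of a generic singularity for a 2D pressureless gas*, arXiv:2408.06877.

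[7] A. Bressan, T. Nguyen, *Non-existence and non-uniqueness for multidimensional sticky particle systems*, Kinet. Relat. Models 7 (2014); arXiv:1312.1636.

[8] J. A. Carrillo, E. Feireisl, P. Gwiazda, A. Świerczewska-Gwiazda, *Weak solutions for Euler systems with non-local interactions*, J. London Math. Soc. 95 (2017).

[9] F. Cavalletti, M. Sedjro, M. Westdickenberg, *A variational time discretization for compressible Euler equations*, Trans. Amer. Math. Soc. 371 (2019).

[10] G. Chen, F. El-Katri, S. Huang, *Development of singular surfaces and formation of generic singularities in 3D pressureless flows*, arXiv:2610.34958.

[11] C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009).

[12] A. Dermoune, *Probabilistic interpretation of sticky particle model*, Ann. Probab. 27 (1999).

[13] M. Di Francesco, S. Fagioli, V. Iorio, *Second order two-species systems with nonlocal interactions: existence and large damping limits*, arXiv:2210.06162.

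[14] W. E, Yu. G. Rykov, Ya. G. Sinai, *Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics*, Comm. Math. Phys. 177 (1996).

[15] F. Huang, Z. Wang, *Well posedness for pressureless flow*, Comm. Math. Phys. 222 (2001).

[16] R. Hynd, H. K. Kim, *Uniqueness of pressureless flow*, arXiv:2610.11927.

[17] L. Natile, G. Savaré, *A Wasserstein approach to the one-dimensional sticky particle system*, SIAM J. Math. Anal. 41 (2009).

[18] M. Sever, *An existence theorem in the large for zero-pressure gas dynamics*, Differential Integral Equations 14 (2001).

[19] Ya. B. Zel'dovich, *Gravitational instability: an approximate theory for large density perturbations*, Astron. Astrophys. 5 (1970).
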